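\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathfrak{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Turning points via the local limit theorem]
{Turning points of 2-periodic plane partitions via the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mkrtchyan's theorem on the correlation kernel at the turning points of skew plane partitions with 2-periodic weights. The kernel is written as an integral over one circle, and it is estimated through the generating function of a sum of independent geometric random variables. No analysis of critical points or level curves is needed. One computation covers both turning points and the intermediate regime. We also derive the bulk limit from the same integral.
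\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we revisit the local limits of random skew plane partitions whose weights alternate from one diagonal to the next. Remove the Young diagram of a partition $\lambda$ from the corner of a $c\times d$ rectangle. A \textit{skew plane partition} $\pi$ fills the remaining cells with non-negative integers $\pi_{i,j}$ that weakly decrease along rows and columns. Piling $\pi_{i,j}$ cubes on each cell produces a lozenge tiling, in which the tops of the piles are the \textit{horizontal lozenges}. The entries with $j-i=t$ form a partition $\pi(t)$. For $\alpha\geq1$ we consider the measure
\begin{equation}
\label{eq:measure}
\mathbb{P}(\pi)\propto\prod_{-c<t<d}q_t^{|\pi(t)|},
\qquad
q_t=\begin{cases}
e^{-r}\alpha,&t\text{ odd},\\
e^{-r}\alpha^{-1},&t\text{ even},
\end{cases}
\end{equation}
as $r\to0$, where $\lambda$ is a staircase and all lengths are of order $1/r$.

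\subsubsection*{Earlier work}
The measure \eqref{eq:measure} is a Schur process, so its horizontal lozenges form a determinantal process with an explicit kernel \cite{OR1}, \cite{OR2}. The places where the disordered region touches the vertical sides of the domain are called \textit{turning points}. For $\alpha=1$ the local limit there is the GUE minor process \cite{OR3}. For other tiling models with this limit see \cite{JN}, \cite{GP}, \cite{MP}, \cite{AG}.

Mkrtchyan \cite{M1} discovered that for $\alpha>1$ each side has two turning points, and computed the limiting kernel at both. He treated longer periods in \cite{M2}, and Berggren and Bradinoff \cite{BB} recently studied turning points of doubly periodic Aztec diamonds. These three papers use steepest descent for a double contour integral.

\subsection{Main results}
We reprove the three limit theorems of \cite{M1}. The only result about the model that we use is the formula for the kernel at finite $r$ from \cite{OR2}, which is also the starting point of \cite{M1}.

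\subsubsection{Turning points}
Our main concern is \cite[Theorem 5.1]{M1}, which is Theorem \ref{thm:turning} below. It says that the limiting kernel at each turning point is the GUE minor kernel, with the level advancing once every two slices. The original proof computes the exponential rate $S$ of the integrand, follows the double critical points of $S$ to the side of the domain, and deforms both contours according to a global picture of a level set of $\Re S$. The deformation depends on the turning point and on the order of the two slices.

The proof in Section \ref{sec:turning} has none of these steps. Near the side, one of the two integrals is a sum over boundedly many poles, and the other can then be taken over any large enough circle. Up to elementary factors, its integrand is the generating function of a sum of independent geometric variables. The three bounds we need on this function are read off from one series with positive coefficients.

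These bounds are the classical ones behind the local limit theorem and Cram\'er's large deviation estimate, see e.g. \cite{Pet}. The idea that GUE minors arise from a central limit theorem for geometric variables goes back at least to Baryshnikov \cite{Bar}. The statement printed in \cite{M1} needs a few small adjustments, which we list in Remark \ref{rem:compare}.

\subsubsection{An intermediate regime}
When $\alpha=e^{\gamma\sqrt r}$ the two turning points merge. The same computation applies and gives \cite[Theorem 6.1]{M1}; see Section \ref{sec:intermediate}. The limit is a perturbed GUE minor kernel. Such kernels were obtained from other discrete models by Ferrari and Frings \cite{FF} and by Adler, van Moerbeke and Wang \cite{AMW}.

\subsubsection{Bulk correlations}
For completeness, Section \ref{sec:bulk} proves \cite[Theorem 3.1]{M1}. That section is not used elsewhere. It remains a saddle point argument, but it does not count critical points, since the contours come from the maximum principle. Planarity arguments of this kind are standard; see e.g. \cite{Gor} for one based on level lines of $\Im S$.

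\section{Background and notation}

\subsection{Notation}
Let $\lambda=(U,U-1,\dots,1)$ with $U<\min(c,d)$ even. For an integer $-c\leq s<d$, the \textit{step} $s$ is the passage from slice $s$ to slice $s+1$. The back wall $b(t)$ equals $-|t|$ for $|t|\geq U$. It has slope $1$ on the steps in
\begin{equation*}
D^-=\{s\text{ even}: s<-U\}\cup\{s\text{ odd}: s<U\}
\end{equation*}
and slope $-1$ on the set $D^+$ of the remaining steps. The horizontal lozenges are centered at the points $(t,h)$ with $h=\pi(t)_j-j+\frac12(b(t)+1)$, $j\geq1$. Put
\begin{equation*}
y_s=e^{rs}\alpha^{1/2}\quad(s\text{ even}),\qquad
y_s=e^{rs}\alpha^{-1/2}\quad(s\text{ odd}),
\end{equation*}
so that $q_t=y_{t-1}/y_t$. The weights in \eqref{eq:measure} have a finite sum exactly when
\begin{equation}
\label{eq:finite}
y_s<y_{s'}\quad\text{for all } s<s' \text{ with } s\in D^-,\ s'\in D^+,
\end{equation}
and we always assume this. Given two positions $(t_1,h_1)$ and $(t_2,h_2)$, set
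\begin{equation}
\label{eq:F}
F_i(z)=z^{-h_i+\frac12(b(t_i)+1)}
\frac{\prod_{s\in D^-,\,s<t_i}(1-y_s/z)}{\prod_{s\in D^+,\,s\geq t_i}(1-z/y_s)},
\qquad A(z)=\frac{F_1(z)}z,\qquad B(w)=\frac1{F_2(w)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{OR2}}]
\label{thm:OR}
The horizontal lozenges form a determinantal point process with kernel
\begin{equation*}
K=K((t_1,h_1),(t_2,h_2))=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{A(z)B(w)}{z-w}\,dz\,dw.
\end{equation*}
The contours are positively oriented circles centered at $0$. The $z$-circle encloses no non-zero pole of $A$, and the $w$-circle encloses all poles of $B$. They satisfy $|w|<|z|$ if $t_1\geq t_2$, and $|w|>|z|$ otherwise.
\end{theorem}

Multiplying $K$ by $g(t_1,h_1)/g(t_2,h_2)$ does not affect the correlation functions. We call this a change of \textit{gauge}. Rescaling all the $y_s$ by a common factor is an example. Since $1-y/z=-(y/z)(1-z/y)$, we have
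\begin{equation}
\label{eq:F2}
F_i(z)=\varepsilon_{t_i}\,z^{-\ell_i}\,
\frac{\prod_{s\in D^-}(1-y_s/z)}{\prod_{t_i\leq s<d}(1-z/y_s)},
\qquad \ell_i=h_i+\frac{t_i-1}2\in\mathbb{Z},
\end{equation}
where $\varepsilon_t=\prod_{s\in D^-,\,s\geq t}(-1/y_s)$. We change the gauge by replacing $\varepsilon_{t_2}$ with $\varepsilon_{t_1}$. Then
\begin{equation}
\label{eq:AB}
A(w)B(w)=w^{\ell_2-\ell_1-1}\,
\frac{\prod_{t_2\leq s<d}(1-w/y_s)}{\prod_{t_1\leq s<d}(1-w/y_s)}.
\end{equation}

\subsection{Reduction to a single integral}
Write $A=A_++A_-$, where $A_-$ is the principal part of $A$ at $0$. Let $C_z$ be a simple positively oriented loop around $0$ that encloses no other pole of $A$. By Cauchy's formula,
\begin{equation}
\label{eq:cauchy}
\frac1{2\pi\ii}\oint_{C_z}\frac{A(z)\,dz}{z-w}=A_+(w)-\one_{\{w\text{ outside }C_z\}}A(w).
\end{equation}
Hence Theorem \ref{thm:OR} becomes
\begin{equation}
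\label{eq:single}
K=\frac1{2\pi\ii}\oint\bigl(A_+(w)-\one_{\{t_1<t_2\}}A(w)\bigr)B(w)\,dw.
\end{equation}
The integrand equals $\one_{\{t_1\geq t_2\}}AB-A_-B$, and the first term is a Laurent polynomial by \eqref{eq:AB}. Therefore \textit{the contour in \eqref{eq:single} can be any simple positively oriented loop enclosing $0$ and the poles of $B$}, wherever the poles of $A$ may be.

\subsection{The scaling limit}
We let $r\to0$ with $rU\to u$ and $rc,rd\to v$, where $u\leq v$ and $v>0$. The parity of $d$ is kept fixed. Except in Section \ref{sec:intermediate}, $\alpha$ is fixed and, as in \cite{M1}, satisfies $\alpha<e^{2u}$. This implies \eqref{eq:finite} for small $r$. The letters $C$ and $\delta$ denote positive constants that do not depend on $r$ and may change from line to line.

\section{Turning points}
\label{sec:turning}

Let $\alpha>1$ and $v<\infty$. The reflection $t\mapsto-t$ only exchanges $c$ and $d$, so it suffices to treat the right side of the domain. Put
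\begin{equation*}
\rho=e^{rd}\alpha^{-1/2}\ \text{ for the top turning point},\qquad
\rho=e^{rd}\alpha^{1/2}\ \text{ for the bottom one}.
\end{equation*}
For the top one we assume $u<v$, since it is at infinity when $u=v$. We replace every $y_s$ by $p_s=y_s/\rho$.

\subsection{The position of the turning point}
The set $D^-$ has $c\sim v/r$ elements, and $y_s\leq e^u\alpha^{-1/2}+o(1)$ on it. So the numbers $p_s$, $s\in D^-$, stay in a compact subinterval of $(0,1)$. Let $\xi$ be a sum of independent geometric random variables with these ratios, and set
\begin{equation}
\label{eq:moments}
\mu=\mathbb{E}\xi=\sum_{s\in D^-}\frac{p_s}{1-p_s},\qquad
\chi_r=r\Bigl(\mu-\frac d2\Bigr),\qquad
\sigma^2=\lim_{r\to0}r\sum_{s\in D^-}\frac{p_s}{(1-p_s)^2}.
\end{equation}
The even and the odd $s$ each give a Riemann sum of mesh $2r$. With $z_0=\lim\rho$ and
\begin{equation*}
X(z)=-\frac v2-\frac12\ln
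\frac{(z-e^{-u}\alpha^{1/2})(z-e^{u}\alpha^{-1/2})}{(z-e^{-v}\alpha^{1/2})(z-e^{-v}\alpha^{-1/2})}
\end{equation*}
we find $\sigma^2=-z_0X'(z_0)>0$ and
\begin{equation}
\label{eq:center}
\chi_r=X(z_0)+O\bigl(r+|rc-v|+|rd-v|+|rU-u|\bigr).
\end{equation}
The two values of $X(z_0)$ are the heights $\chi_{top}$ and $\chi_{bottom}$ of \cite{M1}. We take
\begin{equation}
\label{eq:scaling}
t_i=d-\hat t_i,\qquad h_i=\frac{\chi_r}r+\frac{\tilde h_i}{\sqrt r},
\end{equation}
with $\hat t_i\geq1$ fixed and $\tilde h_i$ bounded. Then $\ell_i=\mu+\tilde h_i/\sqrt r+O(1)$. All estimates below are uniform in the $\tilde h_i$.

\subsection{The numerator}
Let $m_k=\sum_{s\in D^-}p_s^k$. Then $m_1\geq\delta/r$ and $m_k\leq Ce^{-\delta k}/r$. For $e^{\Re x}>\max_{s\in D^-}p_s$, expanding the logarithms gives
\begin{equation*}
G(x):=\mathbb{E}e^{-x(\xi-\mu)}
=e^{\mu x}\prod_{s\in D^-}\frac{1-p_s}{1-p_se^{-x}}
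=\exp\sum_{k\geq1}\frac{m_k}k\bigl(e^{-kx}-1+kx\bigr).
\end{equation*}
For real $x$ in this range and real $\theta$, it follows that
\begin{align}
\label{eq:G1}
G(\sqrt r\zeta)&\to e^{\sigma^2\zeta^2/2}\quad\text{locally uniformly in }\zeta\in\mathbb{C},\\
\label{eq:G2}
|G(x+\ii\theta)|&\leq G(x)\exp\bigl(-m_1e^{-x}(1-\cos\theta)\bigr),\\
\label{eq:G3}
G(x)&\geq\exp\bigl(m_1(e^{-x}-1+x)\bigr).
\end{align}
Indeed, \eqref{eq:G1} is Taylor's formula together with $r\sum_k km_k\to\sigma^2$. For \eqref{eq:G2} and \eqref{eq:G3} we drop the terms with $k\geq2$, using $1-\cos k\theta\geq0$ and $e^{-kx}-1+kx\geq0$.

\subsection{The denominator}
The denominator of \eqref{eq:F2} has only $\hat t_i$ factors. Call a step $s$ at a fixed distance from $d$ \textit{near} if $p_s=e^{\sqrt r(a_s+o(1))}$ for some real constant $a_s$, and \textit{far} if $p_s$ has a positive limit other than $1$. The near steps are the odd ones at the top turning point and the even ones at the bottom. All of them have $a_s=0$, but we keep $a_s$ in the notation for Section \ref{sec:intermediate}. The other steps are far, with $p_s\to\alpha^{\pm1}$. Define
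\begin{equation*}
P_i(z)=\prod_{\substack{s\geq t_i\\ \text{near}}}\frac{z/p_s-1}{\sqrt r}
\prod_{\substack{s\geq t_i\\ \text{far}}}\frac{1-z/p_s}{1-1/p_s},
\qquad
Q_i(\zeta)=\prod_{\substack{s\geq t_i\\ \text{near}}}(\zeta-a_s),
\qquad N_i=\deg Q_i.
\end{equation*}
Then $P_i(e^{\sqrt r\zeta})\to Q_i(\zeta)$ locally uniformly. After a change of gauge, \eqref{eq:F2} reads
\begin{equation}
\label{eq:F3}
\frac1{F_i(e^x)}=e^{(\ell_i-\mu)x}\,G(x)\,P_i(e^x).
\end{equation}

\subsection{The limit of the kernel}
Fix $R>0$ larger than all $|a_s|$. In \eqref{eq:single} take the circle
\begin{equation*}
w=e^{\sqrt r\omega},\qquad \omega=\pm2R+\ii\eta,\qquad|\eta|\leq\pi/\sqrt r,
\end{equation*}
with the plus sign if $\tilde h_1\geq\tilde h_2$ and the minus sign otherwise. On it, \eqref{eq:G1}, \eqref{eq:G2} and \eqref{eq:F3} give
\begin{equation}
\label{eq:dom}
|B(w)|\leq C(1+|\eta|)^{N_2}e^{-\delta\eta^2}.
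\end{equation}
For small $r$ we have $\ell_1>0$, so the rational function $A$ vanishes at infinity. Thus $A_+$ is the sum of the principal parts of $A$ at its non-zero poles:
\begin{equation}
\label{eq:Aplus}
A_+(w)=\frac1{2\pi\ii}\oint\frac{A(z)\,dz}{z-w}
+\sum_{\substack{s\in D^+,\ s\geq t_1\\ \text{far}}}\frac{\Res_{p_s}A}{w-p_s}.
\end{equation}
Here $z=e^{\sqrt r\zeta}$, and $\zeta$ runs clockwise around $|\zeta|=R$. Substituting \eqref{eq:Aplus} into \eqref{eq:single} splits $K$ into three parts.

\subsubsection{The near poles}
We have
\begin{equation*}
\frac{dz\,dw}{z(z-w)}=\frac{r\,d\zeta\,d\omega}{e^{\sqrt r(\zeta-\omega)}-1}.
\end{equation*}
The last denominator has modulus at least $\delta\sqrt r$, because $|\Re(\zeta-\omega)|\geq R$. By \eqref{eq:G1}, \eqref{eq:F3}, \eqref{eq:dom} and dominated convergence, the integral in \eqref{eq:Aplus} contributes $\sqrt r\,(\mathcal K+o(1))$ to $K$, where
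\begin{equation}
\label{eq:limit}
\mathcal K=\frac1{(2\pi\ii)^2}\iint e^{-\frac{\sigma^2}2(\zeta^2-\omega^2)}
\frac{e^{\tilde h_2\omega}}{e^{\tilde h_1\zeta}}\,
\frac{Q_2(\omega)}{Q_1(\zeta)}\,\frac{d\zeta\,d\omega}{\zeta-\omega}.
\end{equation}
The $\zeta$-contour is the clockwise circle $|\zeta|=R$, and the $\omega$-contour is the upward line $\Re\omega=\pm2R$, with the sign chosen above.

\subsubsection{The far poles}
A far step $s\in D^+$ satisfies $s>U$. This is clear if $u<v$. If $u=v$, we are at the bottom turning point, so $s$ is odd, and the odd elements of $D^+$ exceed $U$. Hence $p_s>p_{s'}$ for all $s'\in D^-$ by \eqref{eq:finite}, and \eqref{eq:G3} gives $G(\ln p_s)\geq e^{\delta/r}$. The zeros of $P_1$ are at least $\delta r$ apart, so
\begin{equation*}
|\Res_{p_s}A|=\frac{p_s^{\mu-\ell_1-1}}{G(\ln p_s)\,|P_1'(p_s)|}
\leq Cr^{-\hat t_1}e^{C/\sqrt r-\delta/r}.
\end{equation*}
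Since $B(w)/(w-p_s)$ is bounded on the $w$-circle, the far poles contribute $O(e^{-\delta/r})$.

\subsubsection{The remaining term}
If $t_1<t_2$, there is also the term
\begin{equation}
\label{eq:J}
-\frac1{2\pi\ii}\oint w^{\ell_2-\ell_1-1}\frac{P_2(w)}{P_1(w)}\,dw.
\end{equation}
Move the circle to $|w|=e^{\pm\delta}$, with the same sign as before and with $\delta$ so small that no pole is crossed. There $|P_2/P_1|\leq Cr^{(N_1-N_2)/2}$, and $|w^{\ell_2-\ell_1}|\leq Ce^{-\delta|h_1-h_2|}$ by the choice of the sign.

\subsection{The local point process}
Adding the three parts, we get
\begin{equation}
\label{eq:main}
r^{-1/2}K=\mathcal K+o(1)+\one_{\{t_1<t_2\}}\,
O\Bigl(r^{(N_1-N_2-1)/2}\,e^{-\delta|\tilde h_1-\tilde h_2|/\sqrt r}\Bigr).
\end{equation}
Counting the odd and the even steps in $[t_i,d)$ completes the proof of the main theorem.

\begin{theorem}
\label{thm:turning}
Let $1<\alpha<e^{2u}$ and $u\leq v<\infty$. Consider the bottom turning point or, if $u<v$, the top one, in the coordinates \eqref{eq:scaling}. For odd $d$ let $\epsilon=0$ at the top and $\epsilon=1$ at the bottom. For even $d$ exchange these values. Then, up to gauge,
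\begin{equation*}
\lim_{r\to0}r^{-1/2}K((t_1,h_1),(t_2,h_2))
=\frac1{(2\pi\ii)^2}\iint e^{-\frac{\sigma^2}2(\zeta^2-\omega^2)}
\frac{e^{\tilde h_2\omega}}{e^{\tilde h_1\zeta}}\,
\frac{\omega^{\lfloor(\hat t_2+\epsilon)/2\rfloor}}{\zeta^{\lfloor(\hat t_1+\epsilon)/2\rfloor}}\,
\frac{d\zeta\,d\omega}{\zeta-\omega},
\end{equation*}
with the contours of \eqref{eq:limit}, whenever $t_1\geq t_2$ or $\tilde h_1\neq\tilde h_2$. The estimate \eqref{eq:main} holds without this restriction, uniformly for bounded $\tilde h_1,\tilde h_2$. By reflection, the same correlation functions appear on the left side of the domain.
\end{theorem}

\begin{remark}
On slices of one parity, $t_1<t_2$ implies $N_1>N_2$, so the error in \eqref{eq:main} is bounded. The correlation functions on these slices therefore converge, locally boundedly and almost everywhere, to those of the GUE minor process \cite{JN}, \cite{OR3}, with heights multiplied by $\sigma$.
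\end{remark}

\begin{remark}
\label{rem:compare}
Theorem \ref{thm:turning} is \cite[Theorem 5.1]{M1} with four points made precise.
\begin{enumerate}
\item The function $S$ of \cite{M1} satisfies $zS'(z)=X(z)-X(z_0)$ at the turning point. So $-\sigma^2$ is its second derivative with respect to $\ln z$, and the coefficient $S''$ printed there is to be read in this way.
\item For even $d$ our exponents are the printed ones. For odd $d$ the printed ones result from counting $\hat t$ from the slice $d-1$. In any convention the top and bottom exponents add up to $d-t$, the number of cells on the slice.
\item By \eqref{eq:center}, we may replace $\chi_r$ by $\chi_{top}$ or $\chi_{bottom}$ when $rc$, $rd$ and $rU$ converge at rate $o(\sqrt r)$. This includes the case where $c,d,U$ are obtained by rounding. Such a rate is implicit in \cite{M1}, since otherwise the turning point can drift out of the window.
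\item The restriction on coinciding heights cannot be dropped. At the top turning point take $t_1$ even, $t_2=t_1+1$ and $\ell_1=\ell_2$. Then \eqref{eq:J} tends to $\alpha^{-1}-1$, so $r^{-1/2}K$ is unbounded.
\end{enumerate}
\end{remark}

\section{Intermediate regime}
\label{sec:intermediate}

Let $\alpha=e^{\gamma\sqrt r}$ with $\gamma\geq0$. Take any staircase satisfying \eqref{eq:finite} with $0\leq u<v<\infty$; the case treated in \cite{M1} is $u=0$. Put $\rho=e^{rd}\alpha^{-1/2}$ and define $\chi_r$ and $\sigma^2$ by \eqref{eq:moments}.

The numbers $p_s$, $s\in D^-$, again stay in a compact subinterval of $(0,1)$. Every step at a fixed distance from $d$ is now near, with $a_s=0$ for odd $s$ and $a_s=\gamma$ for even $s$. So the proof of \eqref{eq:main} applies unchanged, with no far poles, and gives the following.

\begin{theorem}
\label{thm:intermediate}
Let $\alpha=e^{\gamma\sqrt r}$. In the coordinates \eqref{eq:scaling} and up to gauge, \eqref{eq:main} holds with
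\begin{equation*}
Q_i(\zeta)=\zeta^{\lfloor\hat t_i/2\rfloor}(\zeta-\gamma)^{\lfloor(\hat t_i+1)/2\rfloor}
\end{equation*}
for odd $d$, and with the two exponents exchanged for even $d$. In particular, $r^{-1/2}K$ converges to \eqref{eq:limit} whenever $t_1\geq t_2$ or $\tilde h_1\neq\tilde h_2$.
\end{theorem}

\begin{remark}
We have kept the parity convention of \eqref{eq:measure}. If the larger weight is put on the even slices, as \cite{M1} does in this regime, then $U$ is odd and the words even and odd are exchanged throughout. Also, $\chi_r$ should not be replaced by its limit here, because $\chi_{top}$ moves by an amount of order $\sqrt r$ between $\alpha=1$ and $\alpha=e^{\gamma\sqrt r}$.
\end{remark}

\section{The correlation kernel in the bulk}
\label{sec:bulk}

We return to fixed $\alpha$ and to the parameters $y_s$, and we allow $v=\infty$. Let $rt_i\to\tau\in(-v,v)$ and $rh_i\to\chi$, with $\Delta t=t_1-t_2$, $\Delta h=h_1-h_2$ and the parities of the $t_i$ fixed.

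\subsection{The leading term}
Put
\begin{equation*}
\beta=\max\bigl(e^{\min(-u,\tau)}\alpha^{1/2},\ e^{\min(u,\tau)}\alpha^{-1/2}\bigr).
\end{equation*}
The $y_s$ in the numerator of \eqref{eq:F} are at most $\beta+o(1)$. Since $1\leq\alpha<e^{2u}$, those in the denominator are at least $\beta-o(1)$. Give each of these points mass $r$. The two sets then converge to non-zero measures $\nu^-$ on $(0,\beta]$ and $\nu^+$ on $[\beta,\infty)$, with densities at most $1/y$. Locally uniformly in the upper half-plane, $r\ln A$ converges to
\begin{equation*}
S(z)=\int\ln\Bigl(1-\frac yz\Bigr)d\nu^-(y)-\int\ln\Bigl(1-\frac zy\Bigr)d\nu^+(y)
-\Bigl(\chi+\frac{\max(|\tau|,u)}2\Bigr)\ln z.
\end{equation*}
The function $\Re S$ extends continuously to $\mathbb{C}\setminus\{0\}$ and is invariant under conjugation. Locally uniformly in the indicated sets,
\begin{equation}
\label{eq:upper}
\begin{aligned}
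r\ln|A|&\leq\Re S+o(1)&&\text{off }\{0\}\cup[\beta,\infty),\\
r\ln|B|&\leq-\Re S+o(1)&&\text{off }[0,\beta].
\end{aligned}
\end{equation}
To see this, truncate the logarithms of the numerator factors from below at $-M$ and pass to the limit in the Riemann sums. Then let $M\to\infty$, using that the densities are locally bounded.

The point $(\tau,\chi)$ is \textit{in the bulk} if $S$ has a critical point $z_c$ with $\Im z_c>0$. Assume this, and let $\phi=\Re S-\Re S(z_c)$. We claim that $\phi$ tends to $+\infty$ at $0$ and to $-\infty$ at $\infty$.

If $v=\infty$, the densities equal $1/y$ near $0$ and $\infty$, so $\phi\sim\frac12\ln^2|z|$ at $0$ and $\phi\sim-\frac12\ln^2|z|$ at $\infty$. If $v<\infty$, put $\nu=\nu^--\nu^+$. For some real constants $k_0,k_\infty$ we have
\begin{equation*}
S'(z)=\int\frac{d\nu(y)}{z-y}-\frac{k_0}z,\qquad
zS'(z)=\int\frac{y\,d\nu(y)}{z-y}-k_\infty.
\end{equation*}
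Thus $\phi=-k_0\ln|z|+O(1)$ at $0$ and $\phi=-k_\infty\ln|z|+O(1)$ at $\infty$. Set $z=z_c$ in both formulas, multiply by $z_c-\beta$ and take imaginary parts. This gives
\begin{equation*}
\frac{\beta k_0}{|z_c|^2}=\int\frac{(\beta-y)\,d\nu(y)}{|z_c-y|^2}>0,\qquad
k_\infty=\int\frac{y(\beta-y)\,d\nu(y)}{|z_c-y|^2}>0,
\end{equation*}
and the claim follows.

\subsection{The contours}
In $\mathbb{C}$, the function $\phi$ is subharmonic off $\{0\}\cup[\beta,\infty)$ and superharmonic off $[0,\beta]$. By the maximum principle, every component of $\{\phi>0\}$ on the Riemann sphere meets $\{0\}\cup(\beta,\infty)$, and every component of $\{\phi<0\}$ meets $(0,\beta)\cup\{\infty\}$.

Let $k\geq2$ be the order of vanishing of $S-S(z_c)$ at $z_c$. Draw $2k$ short segments from $z_c$ in the directions of steepest ascent and descent. The signs of $\phi$ on them alternate. Continue each segment, inside its component, to a simple polygonal arc ending in the set just named. By symmetry we can keep the arcs in the open upper half-plane, apart from their endpoints.

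Arcs of opposite signs meet only at $z_c$. The same holds for arcs of equal sign, since otherwise they would cut off an arc of the other sign from its endpoint. So the $2k$ endpoints alternate in sign around $\mathbb{R}\cup\{\infty\}$. They lie in the four consecutive sets
\begin{equation*}
\{0\},\qquad(0,\beta),\qquad(\beta,\infty),\qquad\{\infty\},
\end{equation*}
which receive endpoints of signs $+,-,+,-$ respectively. Hence $k=2$, and each set contains exactly one endpoint.

Stop the arcs going to $0$ and $\infty$ on a very small and a very large circle about $0$, and continue them along these circles to the negative axis. Adding mirror images, we obtain two simple loops around $0$, which we orient positively. The loop $C_z$ crosses $(0,\beta)$, and the loop $C_w$ crosses $(\beta,\infty)$. They meet only at $z_c$ and $\bar z_c$, at right angles. Away from these points $\phi<0$ on $C_z$ and $\phi>0$ on $C_w$.

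Since $S''(z_c)\neq0$, the function $r\ln A$ has a critical point $z_r\to z_c$. Translate the four short segments by $z_r-z_c$, moving the adjacent edges and the mirror images accordingly. On the upper halves of the loops we then have
\begin{equation}
\label{eq:gauss}
|A(z)|\leq|A(z_r)|\,e^{-\delta|z-z_r|^2/r},\qquad
|B(w)|\leq C|A(z_r)|^{-1}e^{-\delta|w-z_r|^2/r}.
\end{equation}
On the segments this follows from Taylor's formula for $r\ln A$ and the boundedness of \eqref{eq:AB} near $z_c$. On the rest of the loops it follows from \eqref{eq:upper}.

\subsection{The limit}
For small $r$ the loop $C_z$ is admissible in \eqref{eq:cauchy}, and $C_w$ is admissible in \eqref{eq:single}. Therefore
\begin{multline*}
K=\frac1{(2\pi\ii)^2}\oint_{C_w}\oint_{C_z}\frac{A(z)B(w)}{z-w}\,dz\,dw\\
+\frac1{2\pi\ii}\oint_{C_w}\bigl(\one_{\{w\text{ outside }C_z\}}-\one_{\{t_1<t_2\}}\bigr)A(w)B(w)\,dw.
\end{multline*}
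The loops cross transversally, so the double integral is $O(\sqrt r)$ by \eqref{eq:gauss}. The second term is an integral of \eqref{eq:AB} from $\bar z_r$ to $z_r$. Its path crosses the positive axis if $t_1\geq t_2$ and the negative axis otherwise. Letting $r\to0$ in \eqref{eq:AB}, we arrive at the last theorem.

\begin{theorem}
\label{thm:bulk}
If $(\tau,\chi)$ is in the bulk, then up to gauge
\begin{equation*}
\lim_{r\to0}K=\int_{\bar z_c}^{z_c}
(1-e^{-\tau}\alpha^{1/2}w)^{n}\,(1-e^{-\tau}\alpha^{-1/2}w)^{\Delta t-n}\,
w^{-\Delta h-\Delta t/2}\,\frac{dw}{2\pi\ii w},
\end{equation*}
where $n=\lfloor t_1/2\rfloor-\lfloor t_2/2\rfloor$. The path crosses the real line once, at a positive point if $\Delta t\geq0$ and at a negative point otherwise.
\end{theorem}

\end{document}
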